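\documentclass[a4paper,12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[inline]{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\setlist[enumerate]{label=(\roman*), ref=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\Meas}{\mathcal M(\R^d)}
\newcommand{\half}{\mathcal H}
\newcommand{\flag}{\mathcal F}
\newcommand{\trunc}{\mathcal T}
\newcommand{\compl}{^\mathsf{c}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}

\title[An exact ray basis theorem]{Covering by flags: An exact ray basis theorem for the halfspace depth}
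\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ray basis theorem recognizes a halfspace median by a covering of the space with halfspaces of small mass. The version for arbitrary measures, due to Laketa and Nagy, bounds only the mass of the interiors of these halfspaces, and has no converse. We prove an exact version for every finite Borel measure on $\R^d$. A point is a median if and only if $\R^d$ is the union of $d+1$ partial flag halfspaces, each of mass at most the depth of that point. All $d+1$ sets can be centred at one median, chosen by an affine equivariant rule. Corresponding statements hold at every face of every trimmed region, and for the supremum of the depth over any convex set. The numbers of covering sets are optimal, and partial flags form the smallest class of generalized halfspaces for which the theorem is true. As an application, we determine how much contamination is needed to make a given point the unique median.
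\end{abstract}

\maketitle

\section{Introduction: Certifying a halfspace median}

Let $\Meas$ be the set of non-zero finite Borel measures on $\R^d$, and let $\half(x)$ consist of the closed halfspaces with $x$ on their boundary. The \emph{halfspace depth} \cite{Tukey,DG} of $x\in\R^d$ with respect to $\mu\in\Meas$ is
\[
D(x;\mu)=\inf_{H\in\half(x)}\mu(H).
\]
Its level sets $D_\alpha(\mu)=\{x\colon D(x;\mu)\ge\alpha\}$ and $U_\alpha(\mu)=\{x\colon D(x;\mu)>\alpha\}$ are convex, and the \emph{trimmed region} $D_\alpha(\mu)$ is compact for $\alpha>0$. The depth attains a positive maximum $\alpha^*(\mu)$. The maximizers are the \emph{medians} of $\mu$, and their set is denoted by $D^*(\mu)$. For these standard facts see \cite{RR,LN}.

The ray basis theorem supplies a certificate that no point is deeper than a given one. According to Donoho and Gasko \cite[p.~1818]{DG} and Rousseeuw and Ruts \cite[Propositions~8 and~12]{RR}, if $\mu$ has a density that is continuous and positive on an open convex set, then $x$ is a median exactly when
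\begin{equation}\label{classical}
\R^d=\bigcup\{H\in\half(x)\colon \mu(H)=D(x;\mu)\}.
\end{equation}
For uniform measures on convex bodies the idea goes back to Gr\"unbaum \cite{Gr}. Recent work in that setting counts the barycentric hyperplanes through the median \cite{PTW,JZ}.

The strongest result for arbitrary measures that we know of is that of Laketa and Nagy \cite{LN}. They cover the complement of $\intr D_\alpha(\mu)$ by closed halfspaces $H$ that touch $D_\alpha(\mu)$ and satisfy $\mu(\intr H)\le\alpha$. The mass of $\bd H$ is left uncontrolled, so such a covering gives no bound on the depth of points on the bounding hyperplanes. To recover \eqref{classical}, they assume that $\mu$ is smooth and has contiguous support at the median set. Later, Pokorn\'y, Laketa and Nagy \cite{PLN} showed how to account for boundary mass at a single point: the depth is always attained by a \emph{flag halfspace}, a set lying between an open halfspace and its closure.

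Our aim is a ray basis theorem that is both exact and free of assumptions on $\mu$. In Section~\ref{section:exact} we show that every $\mu$ has a median $m$ for which
\begin{equation}\label{basis}
\R^d=F\cup G_1\cup\dots\cup G_d,\qquad \mu(F)=D(m;\mu),\qquad \mu(G_i)\le D(m;\mu),
\end{equation}
where $F$ is a flag halfspace and the $G_i$ are truncated flags, all centred at $m$. Conversely, \eqref{basis} forces $m$ to be a median. On the way we prove a minimax formula for the depth on convex sets, and an exact form of the main theorem of \cite{LN} on trimmed regions.

One would like more: to use only flag halfspaces, or fewer sets, or any median as the centre. Section~\ref{section:optimal} shows that each of these wishes fails. In Section~\ref{section:applications} we identify the possible centres of \eqref{basis} as the points that an arbitrarily small contamination can turn into the unique median. Proofs are collected in the appendix.

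\subsection{Preliminaries and notation}

We write $\intr$, $\cl$, $\bd$, $\relint$, $\aff$ and $\conv$ for the interior, closure, boundary, relative interior, affine hull and convex hull, and $A\compl=\R^d\setminus A$. A \emph{flat} is an affine subspace. From convexity theory \cite{Roc} we mainly need the separation theorems and Helly's theorem. The latter says that a finite family of convex sets with empty intersection in an $n$-dimensional flat has a subfamily of at most $n+1$ members with empty intersection.

\smallskip\noindent\textbf{Flags.} For $a\in\R^k$ write $a\succ0$ if $a\ne0$ and its first non-zero coordinate is positive, and $a\succeq0$ if $a\succ0$ or $a=0$. For $x\in\R^d$ and an orthonormal tuple $u=(u_1,\dots,u_k)$, $1\le k\le d$, put
\[
\ell_{x,u}(y)=\bigl(\ip{y-x}{u_1},\dots,\ip{y-x}{u_k}\bigr),\qquad G_{x,u}=\{y\colon \ell_{x,u}(y)\succ0\}.
\]
If $k=d$, then $G_{x,u}\cup\{x\}$ is a \emph{flag halfspace centred at $x$} in the sense of \cite{PLN}. These sets form the class $\flag(x)$. For any $k$ we call $G_{x,u}$ a \emph{truncated flag centred at $x$}, and denote the class of these sets by $\trunc(x)$. Thus $\trunc(x)$ ranges from open halfspaces ($k=1$) to flag halfspaces with the centre removed ($k=d$). A \emph{partial flag} is a flag halfspace or a truncated flag, with any centre.

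\smallskip\noindent\textbf{Hemispaces.} A \emph{hemispace} is a convex set with convex complement. Partial flags and closed halfspaces are hemispaces. A sequence of hemispaces \emph{converges} if its indicator functions converge at every point. Once $\mu$ is fixed, a hemispace $G$ is called \emph{$\alpha$-light} if $\mu(G)\le\alpha$.

The first lemma gathers known facts. The lexicographic description is due to Klee \cite{Klee} in a special case and to Mart\'inez-Legaz and Singer \cite{MS} in general. Compactness of the space of hemispaces is standard in abstract convexity \cite{vdV}. The first equality in part~\ref{h:depth} is \cite[Theorem~1]{PLN}.

\begin{lemma}\label{lemma:hemispaces}
Let $\mu\in\Meas$.
\begin{enumerate}
\item\label{h:structure} Every hemispace other than $\emptyset$ and $\R^d$ has the form $\{\ell_{x,u}\succ0\}$ or $\{\ell_{x,u}\succeq0\}$. Hence hemispaces are Borel, and any two translates of a hemispace are nested.
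\item\label{h:flags} A non-empty hemispace $G$ is a union of at most two partial flags. If $y\in G$, then $G$ contains a member of $\flag(y)$.
\item\label{h:compact} Every sequence of hemispaces has a subsequence that converges to a hemispace. If $G_n\to G$, then $\mu(G_n)\to\mu(G)$.
\item\label{h:depth} $D(x;\mu)=\min\{\mu(F)\colon F\in\flag(x)\}=\min\{\mu(G)\colon G\ni x\text{ a hemispace}\}$.
\end{enumerate}
\end{lemma}

A member of $\flag(x)$ of mass $D(x;\mu)$ is a \emph{minimizing flag} at $x$.

\section{The exact ray basis theorem}\label{section:exact}

We first recall the result to be improved. A closed halfspace \emph{touches} a closed convex set $S$ if it meets $S$ while its interior does not. A measure is \emph{smooth at} $S$ if the boundaries of all such halfspaces are null sets. A face $E$ of $S$ is \emph{visible} from $x\notin S$ if $\relint\conv(E\cup\{x\})$ misses $S$, and from $x\in\bd S$ if $x\in\relint E$.

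\begin{theorem}[{\cite[Theorem~5]{LN}}]\label{theorem:LN}
Let $x\notin\intr D_\alpha(\mu)$, and let $E$ be a non-empty face of $D_\alpha(\mu)$ visible from $x$. Then some halfspace $H$ touching $D_\alpha(\mu)$ satisfies $x\in H$, $E\subseteq\bd H$ and $\mu(\intr H)\le\alpha$. If $\mu$ is smooth at $D_\alpha(\mu)$, then $\mu(H)=\alpha$.
\end{theorem}

A bound on $\mu(\intr H)$ cannot characterize medians. If $\mu$ is carried by a hyperplane, the two closed sides of that hyperplane cover $\R^d$ and have null interiors, whatever the depth is. Hemispaces do not have this defect, by Lemma~\ref{lemma:hemispaces}\ref{h:depth}. The difficulty is that they need not be open, so a covering by them need not have a finite subcover. The covering of $\R$ by $(-\infty,0]$ and the rays $[1/n,\infty)$ is an example. There the limit $(0,\infty)$ is missing from the family, and this turns out to be the only obstruction.

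\begin{lemma}\label{lemma:finite}
Let $\mathcal L$ be a family of hemispaces that contains the limits of its convergent sequences. Every convex set covered by $\mathcal L$ is covered by finitely many members of $\mathcal L$.
\end{lemma}

The convex set may be unbounded and need not be closed. The proof repeats, in flats of decreasing dimension, a separation argument familiar from semi-infinite linear programming \cite{GL}. Since the $\alpha$-light hemispaces form a family as in Lemma~\ref{lemma:finite}, we obtain a dual description of the depth.

\begin{theorem}[\textbf{Minimax formula}]\label{theorem:minimax}
For every $\mu\in\Meas$ and every non-empty convex set $C\subseteq\R^d$ of dimension $n$,
\[
\sup_{x\in C}D(x;\mu)=\min\Bigl\{\max_{0\le i\le n}\mu(P_i)\colon P_0,\dots,P_n\text{ are partial flags covering }C\Bigr\}.
\]
\end{theorem}

For $n=0$ this is in essence the theorem of \cite{PLN}. For measures supported on a finite set it follows from Helly's theorem alone, since only finitely many subsets of the support occur.

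Next we ask that the covering sets share a prescribed centre. The relevant condition is an exact counterpart of the covering condition in \cite[Lemma~3]{LN}.

\begin{definition}
A set $S\subseteq\R^d$ is \emph{$\alpha$-separated} if every point outside $S$ belongs to an $\alpha$-light hemispace that is disjoint from $S$.
\end{definition}

Such a set is an intersection of hemispaces, and hence convex.

\begin{lemma}\label{lemma:separated}
For all $\mu\in\Meas$ and $\alpha\ge0$, the sets $D_\alpha(\mu)$, $U_\alpha(\mu)$ and $\cl U_\alpha(\mu)$ are $\alpha$-separated.
\end{lemma}

For a convex set $S$ and $z\in S$, let $K_z(S)=\{z+t(y-z)\colon y\in S,\ t\ge0\}$ be the cone spanned by $S$ at $z$.

\begin{theorem}[\textbf{Exact inverse ray basis theorem}]\label{theorem:regions}
Let $\mu\in\Meas$, and let $S$ be $\alpha$-separated, for instance one of the sets in Lemma~\ref{lemma:separated}. Let $E$ be a face of $S$ and $z\in\relint E$. Put
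\[
\mathcal B=\{G\in\trunc(z)\colon \mu(G)\le\alpha,\ G\cap S=\emptyset\}.
\]
Then the following statements hold.
\begin{enumerate}
\item\label{r:cover} $K_z(S)\compl=\bigcup\mathcal B$.
\item\label{r:face} Every $G\in\mathcal B$ is invariant under translations parallel to $E$. In particular, $E\subseteq\bd G$.
\item\label{r:count} Every convex set disjoint from $K_z(S)$ is covered by at most $d-\dim E$ members of $\mathcal B$.
\end{enumerate}
\end{theorem}

To see that this contains Theorem~\ref{theorem:LN}, take $S=D_\alpha(\mu)$. If $E$ is visible from $x\notin S$, the open segment from $z$ to $x$ misses $S$, so $x\notin K_z(S)$. Hence $x\in G$ for some $G\in\mathcal B$, and $H=\cl G$ is the required halfspace. If $x\in\bd S$, take $z=x$ and any $G\in\mathcal B$. The choice $S=\cl U_\alpha(\mu)$ gives the corresponding assertion of \cite[Theorem~6]{LN}.

There are two gains. For $x\notin S$, the bound $\alpha$ now applies to a set that contains $x$ itself, boundary mass included. Moreover, a whole convex set, such as the interior of any halfspace touching $S$ along $E$, is covered at once by a bounded number of such sets.

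To reach \eqref{basis} we need an $\alpha^*(\mu)$-separated set consisting of a single point. The median set is $\alpha^*(\mu)$-separated, and we shrink it. Let $S$ be a compact convex set of positive dimension, and $L=\aff S$. Let $\mathcal A(S)$ be the set of affine functions $f$ on $L$ such that
\begin{enumerate}[label=(\alph*)]
\item $\max_S f-\min_S f=1$ and $\min_S f\le0$;
\item $\{y\in L\colon f(y)>0\}=G\cap L$ for some $\alpha^*(\mu)$-light hemispace $G$.
\end{enumerate}
Define $\varphi_S=\sup_{f\in\mathcal A(S)}f$, and let $S'$ be the set of minimizers of $\varphi_S$ on $S$.

\begin{lemma}\label{lemma:shrink}
If $S$ is compact, $\alpha^*(\mu)$-separated and of positive dimension, then $S'$ is non-empty, compact and $\alpha^*(\mu)$-separated, and $\dim S'<\dim S$.
\end{lemma}

Starting from $D^*(\mu)$, at most $d$ steps $S\mapsto S'$ lead to a single point. We denote it by $m(\mu)$. For $d=1$ it is the midpoint of the median interval. Repeated minimization of a largest excess is also the idea behind Schmeidler's nucleolus \cite{Sch}, while Laketa and Nagy \cite[Theorem~11]{LN} shrink the median set by successive cuts through barycentres.

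\begin{theorem}[\textbf{Exact ray basis theorem for the median}]\label{theorem:median}
Let $\mu\in\Meas$ be arbitrary.
\begin{enumerate}
\item\label{m:iff} A point $x$ is a median of $\mu$ if and only if $\R^d$ is a union of $d+1$ partial flags, each of mass at most $D(x;\mu)$.
\item\label{m:centre} The point $m=m(\mu)$ is a median. For every minimizing flag $F$ at $m$ there are $G_1,\dots,G_d\in\trunc(m)$, not necessarily distinct, that satisfy \eqref{basis}.
\item\label{m:equiv} If $A$ is an invertible affine map, then $m(\mu\circ A^{-1})=A(m(\mu))$.
\end{enumerate}
\end{theorem}

In \eqref{classical} the masses are equal to the depth, and in \cite{LN} this equality is obtained from smoothness. With hemispaces, the absence of atoms suffices.

\begin{corollary}\label{corollary:mass}
Let $z\in D_\alpha(\mu)$, and let $G\in\trunc(z)$ be $\alpha$-light. If $\mu(\bd G)=0$, then $\mu(\cl G)=\alpha$. If $\mu$ has no atoms, then some hemispace $\widetilde G$ with $G\subseteq\widetilde G\subseteq\cl G$ has mass exactly $\alpha$.

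In particular, if $\mu$ has no atoms, $\R^d$ is a union of $d+1$ hemispaces of mass exactly $\alpha^*(\mu)$ whose boundaries pass through $m(\mu)$. If all hyperplanes through $m(\mu)$ are null sets, \eqref{classical} holds at $m(\mu)$, and $d+1$ halfspaces suffice.
\end{corollary}

Atoms have to be excluded here. For $\mu=\delta_0+\frac12\delta_1$ on $\R$ we have $\alpha^*(\mu)=1$, while every hemispace containing the point $1$ has mass $1/2$ or $3/2$.

\section{Optimality of the covering}\label{section:optimal}

The most natural guess at an exact theorem is \eqref{classical} with $\flag(x)$ in place of $\half(x)$. The measure that refutes \eqref{classical} in \cite[Example~1]{LN} refutes this guess as well.

\begin{example}
Spread mass $2$ uniformly on the segment from the origin $o\in\R^2$ to $(0,1)$, and mass $1$ uniformly on each of the segments from $o$ to $(0,-1)$, $(1,0)$ and $(-1,0)$. The origin is the only median, and its depth is $2$. A member of $\flag(o)$ that contains $(0,1)$ contains the heavy segment and one of the horizontal ones, so its mass is $3$. Thus the minimizing flags at $o$ do not cover the plane. A covering as in \eqref{basis} is given by
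\[
F=\{y_1>0\}\cup\{y_1=0,\ y_2\le0\},\qquad G_1=\{y_2>0\},\qquad G_2=\{y_1<0\},
\]
with masses $2$, $2$ and $1$.
\end{example}

In fact no partial flag can be spared, even if the centres are free and any finite number of sets is allowed.

\begin{theorem}\label{theorem:optimal}
Let $d\ge1$.
\begin{enumerate}
\item\label{o:class} For every partial flag $P$ there is $\mu\in\Meas$ such that $P$ is a member of every finite covering of $\R^d$ by $\alpha^*(\mu)$-light hemispaces.
\item\label{o:number} None of the numbers $n+1$, $d-\dim E$ and $d+1$ in Theorems~\ref{theorem:minimax}, \ref{theorem:regions} and~\ref{theorem:median} can be lowered, for any value of $n$ or $\dim E$.
\end{enumerate}
\end{theorem}

Consequently, a class of hemispaces provides a finite $\alpha^*(\mu)$-light covering of $\R^d$ for every $\mu$ if and only if it contains all partial flags.

Nor can the centre in \eqref{basis} be an arbitrary median. In \cite[Example~2]{LN}, an absolutely continuous measure has a two-dimensional median set, but only one point satisfies \eqref{classical}. For such a measure \eqref{basis} implies \eqref{classical}, by Corollary~\ref{corollary:mass}. The admissible centres are described in the next section.

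\section{Applications: Covering medians and contamination}\label{section:applications}

\subsection{Exact covering medians}

For $x\in\R^d$ define
\[
\beta(x;\mu)=\sup_{y\ne x}\ \min\{\mu(G)\colon G\text{ a hemispace},\ y\in G,\ x\notin G\}.
\]
The minimum is attained by Lemma~\ref{lemma:hemispaces}\ref{h:compact}. Hence $\{x\}$ is $\alpha$-separated exactly when $\beta(x;\mu)\le\alpha$. We call $x$ an \emph{exact covering median} if $\beta(x;\mu)\le D(x;\mu)$. By construction, $m(\mu)$ is one.

Laketa and Nagy \cite[Section~4.1]{LN} call a median $x$ a \emph{covering median} if $\R^d$ is covered by the halfspaces $H\in\half(x)$ with $\mu(\intr H)\le\gamma^*(\mu)$, where $\gamma^*(\mu)=\inf\{\alpha>0\colon\intr D_\alpha(\mu)=\emptyset\}\le\alpha^*(\mu)$.

\begin{corollary}\label{corollary:covering}
A point is an exact covering median if and only if it is the centre $m$ of a covering \eqref{basis}. Every such point is a covering median in the sense of \cite{LN}.
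\end{corollary}

The set of covering medians need not be convex, and can miss the midpoint of two of its elements \cite[Example~5]{LN}. Averaging is therefore not a safe way to select one of them. By Theorem~\ref{theorem:median} and Corollary~\ref{corollary:covering}, $m(\mu)$ is a single-valued, affine equivariant covering median, defined for every measure.

\subsection{Contamination}

The difference $\beta-D$ is the mass that has to be added to $\mu$ in order to move the median to a given place.

\begin{theorem}\label{theorem:contamination}
For $\mu\in\Meas$, $x\in\R^d$ and $\varepsilon>0$, the following are equivalent:
\begin{enumerate}
\item\label{c:beta} $\beta(x;\mu)-D(x;\mu)<\varepsilon$;
\item\label{c:unique} $x$ is the unique median of $\mu+\nu$ for some $\nu\in\Meas$ with $\nu(\R^d)<\varepsilon$;
\item\label{c:m} $x=m(\mu+\nu)$ for some $\nu\in\Meas$ with $\nu(\R^d)<\varepsilon$.
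\end{enumerate}
In particular, $x$ is an exact covering median if and only if it can be made the unique median by adding an arbitrarily small mass.
\end{theorem}

The depth vanishes at infinity. The set of points satisfying \ref{c:beta} is therefore bounded if $\varepsilon<\liminf_{\|x\|\to\infty}\beta(x;\mu)$, and unbounded if the reverse strict inequality holds. So this lower limit is the exact added mass at which $m$ breaks down. Related results for the usual halfspace median can be found in \cite{DG,CT,LZW}, where the exact values are derived under symmetry or general position.

\appendix

\section{Proofs of the theoretical results}

We omit $\mu$ from the notation when no other measure is involved. Two ways of extracting a truncated flag from a hemispace will be used.

\begin{lemma}\label{lemma:truncate}
Let $z\in\R^d$.
\begin{enumerate}
\item\label{t:trace} Let $L\ni z$ be a flat of positive dimension. Every $F\in\flag(z)$ contains some $G\in\trunc(z)$ with $G\cap L=\{y\in L\colon f(y)>0\}$, where $f$ is a non-constant affine function on $L$ and $f(z)=0$.
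\item\label{t:cone} Let $G$ be a hemispace with $z\notin G$. Then the subset
\[
G^z=\{y\colon z+t(y-z)\in G\text{ for all }t\in(0,1]\}
\]
of $G$ is empty or belongs to $\trunc(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{t:trace}, write $F=G_{z,u}\cup\{z\}$, and let $u_j$ be the first vector of $u$ that is not orthogonal to $L-z$. Take $G=G_{z,(u_1,\dots,u_j)}$ and $f(y)=\ip{y-z}{u_j}$.

For \ref{t:cone}, assume $G\ne\emptyset$. By Lemma~\ref{lemma:hemispaces}\ref{h:structure}, $G$ is $\{\ell\succ0\}$ or $\{\ell\succeq0\}$, with $\ell=\ell_{x,u}=(f_1,\dots,f_k)$. Let $j\in\{0,\dots,k\}$ be maximal with $f_1(z)=\dots=f_j(z)=0$. Put $T=\{(f_1,\dots,f_j)\succ0\}$. This set is empty if $j=0$, and belongs to $\trunc(z)$ otherwise. It is a cone with apex $z$ inside $G$, so $T\subseteq G^z$.

Now let $y\in G\setminus T$. Then $f_1(y)=\dots=f_j(y)=0$. If $j=k$, then $\ell(y)=\ell(z)$, which is impossible as $z\notin G$. So $j<k$, and $z\notin G$ gives $f_{j+1}(z)<0$. Thus $z+t(y-z)\notin G$ for small $t>0$, that is, $y\notin G^z$. Hence $G^z=T$.
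\end{proof}

\subsection{Proof of Lemma~\ref{lemma:hemispaces}}

\textbf{Part~\ref{h:structure}:} If $G$ and $G\compl$ are non-empty, a hyperplane separates them. As they fill the space, $G$ lies between an open halfspace and its closure. The trace of $G$ on the hyperplane is a hemispace of that hyperplane. It is empty, or the whole hyperplane, or has the asserted form by induction on the dimension. In each case $G$ has the asserted form. A translate of $G$ is obtained by replacing $0$ with another vector in the lexicographic inequality. Since that order is total, translates are nested.

\textbf{Part~\ref{h:flags}:} Complete $u$ to an orthonormal basis $(u,v)$. The set $\{\ell_{x,u}\succ0\}$ is a partial flag, and $\{\ell_{x,u}\succeq0\}$ is the union of the flag halfspaces $\{\ell_{x,(u,v)}\succeq0\}$ and $\{\ell_{x,(u,-v)}\succeq0\}$. The whole space is the union of two opposite flag halfspaces. Let $y\in G\ne\R^d$. If $\ell_{y,(u,v)}(w)\succeq0$, then $\ell_{x,u}(w)-\ell_{x,u}(y)\succeq0$, and so $w\in G$. Thus $G$ contains a member of $\flag(y)$.

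\textbf{Part~\ref{h:compact}:} We use induction on the dimension, the case of a point being trivial. We may assume that no $G_n$ is $\emptyset$ or $\R^d$. Then
\[
\{\ip{\cdot}{v_n}>t_n\}\subseteq G_n\subseteq\{\ip{\cdot}{v_n}\ge t_n\}
\]
with unit vectors $v_n$. Along a subsequence, $v_n\to v$ and $t_n\to t\in[-\infty,\infty]$. The indicators then converge outside $\{\ip{\cdot}{v}=t\}$, which is empty or a hyperplane. In the second case apply the induction hypothesis to the traces on that hyperplane. Convexity of a set and of its complement passes to pointwise limits. The masses converge by dominated convergence.

\textbf{Part~\ref{h:depth}:} The first equality is \cite[Theorem~1]{PLN}. The second follows from it and part~\ref{h:flags}.

\subsection{Proof of Lemma~\ref{lemma:finite}}

Adding $\emptyset$ to $\mathcal L$ changes nothing, so let $\emptyset\in\mathcal L$. Let $C$ be a non-empty convex set covered by $\mathcal L$. We use induction on $\dim C$, the case $\dim C=0$ being trivial.

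Put $L=\aff C$, and fix a norm on the finite-dimensional space $W$ of affine functions on $L$. Define
\[
A=\bigl\{f\in W\colon \|f\|=1\text{ and }\{y\in C\colon f(y)>0\}\subseteq G\text{ for some }G\in\mathcal L\bigr\}.
\]
This set is compact. Indeed, let $f_n\in A$ converge to $f$, and let $G_n\in\mathcal L$ correspond to $f_n$. Along a subsequence, $G_n\to G\in\mathcal L$. If $y\in C$ and $f(y)>0$, then $y\in G_n$ for all large $n$, so $y\in G$. Hence $f\in A$.

We claim that $0\in\conv A$. Otherwise some linear functional $\Lambda$ on $W$ is negative on $A$. The set $A$ contains a negative constant function, so we may normalize $\Lambda(1)=1$. Then $\Lambda$ is the evaluation at a point $z\in L$, and
\begin{equation}\label{negative}
f(z)<0\quad\text{for all }f\in A.
\end{equation}
There are three cases.

\textbf{Case (i): $z\notin C$.} Separation gives $f\in W$ of norm one with $f\le0$ on $C$ and $f(z)\ge0$. With $G=\emptyset$ we see that $f\in A$, contrary to \eqref{negative}.

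\textbf{Case (ii): some $G\in\mathcal L$ contains $L$.} Then $A$ contains a positive constant function, contrary to \eqref{negative}.

\textbf{Case (iii): $z\in C$, and no member of $\mathcal L$ contains $L$.} Choose $G\in\mathcal L$ containing $z$. Separation gives $f\in W$ of norm one with $f\ge0$ on $L\cap G$ and $f\le0$ on $L\setminus G$. Then $f\in A$ and $f(z)\ge0$, again contrary to \eqref{negative}.

Thus $\sum_{i=1}^r\lambda_if_i=0$ for some $f_i\in A$ and $\lambda_i>0$. Let $G_i\in\mathcal L$ correspond to $f_i$. If $y\in C$ and $f_1(y)\ne0$, then $f_i(y)>0$ for some $i$, and so $y\in G_i$. What remains of $C$ is contained in the convex set $C\cap\{f_1=0\}$. This set is empty or of dimension less than $\dim C$, since $f_1$ does not vanish identically on $L$. The induction hypothesis completes the proof.

\subsection{Proof of Theorem~\ref{theorem:minimax}}

If $P_0,\dots,P_n$ cover $C$, then $D\le\max_i\mu(P_i)$ on $C$ by Lemma~\ref{lemma:hemispaces}\ref{h:depth}.

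Conversely, put $\alpha=\sup_CD$. The $\alpha$-light hemispaces cover $C$ by Lemma~\ref{lemma:hemispaces}\ref{h:depth}, and are closed under limits by Lemma~\ref{lemma:hemispaces}\ref{h:compact}. By Lemma~\ref{lemma:finite}, finitely many of them cover $C$. Lemma~\ref{lemma:hemispaces}\ref{h:flags} turns these into a finite covering by $\alpha$-light partial flags $P_i$. The convex sets $C\setminus P_i$ lie in $\aff C$ and have empty intersection. By Helly's theorem, at most $n+1$ of the $P_i$ cover $C$.

\subsection{Proof of Lemma~\ref{lemma:separated}}

If $x\notin D_\alpha$, a minimizing flag at $x$ has mass less than $\alpha$. By Lemma~\ref{lemma:hemispaces}\ref{h:depth} it misses $D_\alpha$. Likewise, if $x\notin U_\alpha$, a minimizing flag at $x$ is $\alpha$-light and misses $U_\alpha$.

It remains to treat $\cl U_\alpha$ when $U_\alpha\ne\emptyset$. Let $x\notin\cl U_\alpha$ and $w\in\relint U_\alpha$. Choose $z\notin U_\alpha$ in the open segment between $w$ and $x$, and put $L=\aff(U_\alpha\cup\{x\})=\aff(U_\alpha\cup\{z\})$. Apply Lemma~\ref{lemma:truncate}\ref{t:trace} to a minimizing flag at $z$. It gives an $\alpha$-light hemispace $G$ that misses $U_\alpha$, with $G\cap L=\{f>0\}$ and $f(z)=0$. We have $f\le0$ on $U_\alpha$ and hence on $\cl U_\alpha$, so $G$ misses $\cl U_\alpha$.

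If $f(w)=0$, then $f$ vanishes on $U_\alpha$, because $w$ is a relative interior point. It then vanishes on $L$, which is impossible. Thus $f(w)<0=f(z)$. This gives $f(x)>0$, that is, $x\in G$.

\subsection{Proof of Theorem~\ref{theorem:regions}}

\textbf{Part~\ref{r:cover}:} A member of $\mathcal B$ is a cone with apex $z$ that misses $S$, so it misses $K_z(S)$.

Conversely, let $y\notin K_z(S)$. Then $y_n=z+(y-z)/n\notin S$ for every $n$. Choose an $\alpha$-light hemispace $G_n\ni y_n$ disjoint from $S$. The convex set $G_n\compl$ contains $z$ but not $y_n$. Therefore $z+t(y-z)\in G_n$ for all $t\ge1/n$. A subsequence of the $G_n$ converges to a hemispace $G$. This limit is $\alpha$-light, misses $S$, and contains $z+t(y-z)$ for all $t>0$. Thus $y\in G^z$, and $G^z\in\mathcal B$ by Lemma~\ref{lemma:truncate}\ref{t:cone}.

\textbf{Part~\ref{r:face}:} Let $V=\aff E-z$, $v\in V$ and $G=G_{z,u}\in\mathcal B$. For small $t>0$ both points $z\pm tv$ lie in $S$, and hence outside $G$. Their images under $\ell_{z,u}$ are opposite vectors, and neither is $\succ0$. So both are zero. Thus $v$ is orthogonal to every $u_i$, and $G+v=G$.

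\textbf{Part~\ref{r:count}:} By Lemma~\ref{lemma:truncate}\ref{t:cone}, $\mathcal B\cup\{\emptyset\}$ consists precisely of the $\alpha$-light hemispaces that miss $S$ and are invariant under all dilations with centre $z$ and positive ratio. Each of these conditions passes to limits. Let $C$ be a non-empty convex set disjoint from $K_z(S)$. By part~\ref{r:cover} and Lemma~\ref{lemma:finite}, it is covered by finitely many $G_1,\dots,G_r\in\mathcal B$.

Let $\pi$ be the orthogonal projection onto $V^\perp$. By part~\ref{r:face}, $G_i\compl=\pi^{-1}(\pi(G_i\compl))$. Hence the convex sets $\pi(C),\pi(G_1\compl),\dots,\pi(G_r\compl)$ have empty intersection. By Helly's theorem, at most $d-\dim E+1$ of them already have empty intersection. All the sets $\pi(G_i\compl)$ contain $\pi(z)$, so $\pi(C)$ must be among those selected. The others correspond to at most $d-\dim E$ sets $G_i$, and these cover $C$.

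\subsection{Proof of Lemma~\ref{lemma:shrink}}

Every $f\in\mathcal A(S)$ satisfies $f\le1$ on $S$. Let $z\in S$. A minimizing flag at $z$ is $\alpha^*$-light, so Lemma~\ref{lemma:truncate}\ref{t:trace} provides, after rescaling, some $f\in\mathcal A(S)$ with $f(z)=0$. Thus $0\le\varphi_S\le1$ on $S$. As a supremum of affine functions, $\varphi_S$ is convex and lower semicontinuous. Hence it attains a minimum $s\ge0$ on $S$, and $S'$ is non-empty, compact and convex.

Suppose that $\dim S'=\dim S$. Then $z+\delta(S-S)\subseteq S'$ for some $z\in S'$ and $\delta>0$. The maximum of any $f\in\mathcal A(S)$ over $z+\delta(S-S)$ equals $f(z)+\delta$, so $f(z)+\delta\le s$. Taking the supremum over $f$ gives $s+\delta\le s$, a contradiction.

Finally, let $y\notin S'$. We need an $\alpha^*$-light hemispace that contains $y$ and misses $S'$. If $y\notin S$, it exists because $S$ is $\alpha^*$-separated. If $y\in S$, choose $f\in\mathcal A(S)$ with $f(y)>s$, and let $G$ be an $\alpha^*$-light hemispace with $G\cap L=\{f>0\}$. Take a vector $v$ parallel to $L$ with $f(\cdot+v)=f+s$, choosing $v=0$ if $s=0$. Then
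\[
(G+v)\cap L=\{f>s\}.
\]
For $s>0$ this is a proper subset of $G\cap L$. Translates of $G$ are nested, so $G+v\subseteq G$. Therefore $G+v$ is $\alpha^*$-light. It contains $y$, and it misses $S'$ because $f\le\varphi_S=s$ on $S'$.

\subsection{Proof of Theorem~\ref{theorem:median}}

Part~\ref{m:iff} is Theorem~\ref{theorem:minimax} with $C=\R^d$.

By Lemmas~\ref{lemma:separated} and~\ref{lemma:shrink}, $\{m\}$ is an $\alpha^*$-separated subset of $D^*$. Apply Theorem~\ref{theorem:regions} with $S=E=\{m\}$, so that $K_m(S)=\{m\}$. The convex set $F\compl$ misses $m$, and is therefore covered by at most $d$ members of $\trunc(m)$ that are $\alpha^*$-light. This proves part~\ref{m:centre}.

An invertible affine map $A$ permutes the hemispaces, preserves the maximal depth, and takes $D^*(\mu)$ to $D^*(\mu\circ A^{-1})$. The map $f\mapsto f\circ A^{-1}$ is a bijection from the set $\mathcal A(S)$ formed with $\mu$ onto the set $\mathcal A(A(S))$ formed with $\mu\circ A^{-1}$. So each step $S\mapsto S'$ commutes with $A$, which gives part~\ref{m:equiv}.

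\subsection{Proof of Corollary~\ref{corollary:mass}}

Since $\cl G\in\half(z)$, we have $\mu(G)\le\alpha\le\mu(\cl G)$. The first assertion follows.

Let $\mu$ have no atoms. Write $G=G_{z,u}$, complete $u$ to an orthonormal basis, and order $\R^d$ lexicographically in the resulting coordinates. The upper sets of this order are hemispaces. They form a chain that includes $G$ and $\cl G$. It therefore suffices to show that their masses take every value $a\in[0,\mu(\R^d)]$.

We use induction on the dimension. On a single point an atomless measure is zero. The values $0$ and $\mu(\R^d)$ are trivially attained. For any other $a$, choose $t$ with $\mu\{y_1>t\}\le a\le\mu\{y_1\ge t\}$. By the induction hypothesis, the hyperplane $\{y_1=t\}$ has an upper set of mass $a-\mu\{y_1>t\}$. Its union with $\{y_1>t\}$ is an upper set of mass $a$.

The last two assertions follow by applying the first two to the sets $G_i$ in \eqref{basis}. The flag $F$ already has mass $\alpha^*$, and so does $\cl F$ if its boundary is null.

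\subsection{Proof of Theorem~\ref{theorem:optimal}}

For part~\ref{o:class}, choose coordinates in which the centre of $P$ is $0$ and $u=(e_1,\dots,e_k)$. Let $Q$ be the set of points of $P\compl$ with rational coordinates. The set $P\compl$ is a finite union of relatively open subsets of coordinate subspaces, so $\conv Q=P\compl$. Let $\nu$ be a probability measure on $Q$ that charges every point of $Q$. For any hemispace $G$,
\begin{equation}\label{null}
\nu(G)=0\quad\text{implies}\quad G\subseteq P,
\end{equation}
since $G\compl$ is then a convex set containing $Q$.

\textbf{Case (i): $P$ is a flag halfspace.} Take $\mu=\nu+\delta_0$. The origin has depth $1$. Every other point lies in a halfspace that misses $0$, and so has depth at most $1$. Thus $\alpha^*=1$. A $1$-light hemispace $G$ containing $0$ has $\nu(G)=0$, so $G\subseteq P$. It also contains some $F\in\flag(0)$. Each of $F$ and $P$ contains exactly one of $w$ and $-w$ for every $w\ne0$. Hence $F=G=P$.

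\textbf{Case (ii): $P$ is a truncated flag.} Put $R=\{te_k\colon t>0\}\subseteq P$ and $\rho=\sum_{n\ge1}2^{1-n}\delta_{e_k/n}$, so that $\rho(R)=2$. The halfspace $\{y_k\le0\}$ shows that $D(0;\nu+\rho)\le1$. Define
\[
\mu=\nu+\rho+c\,\delta_0,\qquad c=2-D(0;\nu+\rho)\ge1.
\]
Then $D(0;\mu)=2=\mu(P)$. Points of $R$ lie in $P$, so their depth is at most $2$. Points outside $\cl R$ can be strictly separated from $\cl R$, so their depth is at most $1$. Thus $\alpha^*=2$.

In a finite covering by $2$-light hemispaces, some member $G$ contains infinitely many of the points $e_k/n$. By convexity it contains a segment $I=\{te_k\colon 0<t\le\delta\}$ with $\delta>0$, and $\rho(I)>0$. We show that $G=P$.

Suppose that $0\in G$. Then $G$ contains some $F\in\flag(0)$, which either contains $R$ or misses it. In the first case $\mu(G)\ge2+c$. In the second, $\mu(G)\ge\mu(F)+\rho(I)>D(0;\mu)=2$. Both are impossible.

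So $0\notin G$, and convexity of $G\compl$ gives $R\subseteq G$. Since $\rho(R)=2$, we get $\nu(G)=0$, and $G\subseteq P$ by \eqref{null}. Suppose that $w\in P\setminus G$. Put $t=w_k/2>0$ if $w_1=\dots=w_{k-1}=0$, and $t=1$ otherwise. In both cases $q=2te_k-w\notin P$, so $q\notin G$. Then $te_k=(w+q)/2\notin G$, contrary to $R\subseteq G$. Hence $G=P$.

For part~\ref{o:number}, take a $d$-simplex with barycentric coordinates $\lambda_0,\dots,\lambda_d$. Every point $y$ has $\lambda_i(y)>0$ for some $i$, and the halfspace $\{\lambda_i\ge\lambda_i(y)\}$ then contains no vertex other than the $i$-th. Give each vertex mass $1$. The vertices have depth $1$, and $\alpha^*=1$. A $1$-light set contains at most one vertex. So an $n$-dimensional face needs $n+1$ such sets, and $\R^d$ needs $d+1$.

Now let $E$ be a proper face of the simplex, and raise the mass of each of its vertices to $2$. The depth is at least $2$ on $E$. A point outside $E$ lies outside the simplex, or has a positive coordinate at a vertex of mass $1$. In both cases its depth is at most $1$. For $\alpha=3/2$ we thus have $D_\alpha=U_\alpha=E$, and $K_z(E)=\aff E$ for $z\in\relint E$. The opposite face misses $\aff E$ and has $d-\dim E$ vertices. No $\alpha$-light set contains two of them.

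\subsection{Proof of Corollary~\ref{corollary:covering}}

If $\beta(x)\le D(x)$, then $\{x\}$ is $D(x)$-separated. Theorem~\ref{theorem:regions}, applied to the complement of a minimizing flag at $x$, gives \eqref{basis} with centre $x$. Conversely, given \eqref{basis} with centre $x$, the hemispaces $F\setminus\{x\},G_1,\dots,G_d$ show that $\beta(x)\le D(x)$. In that case $x$ is a median by Theorem~\ref{theorem:median}\ref{m:iff}.

If $\gamma^*=\alpha^*$, the closures of the sets in \eqref{basis} show that $x$ is a covering median. Let $\gamma^*<\alpha^*$. The set $S=U_{\gamma^*}$ contains $x$, and is a nested union of convex sets with empty interior. So $S$, and with it $K_x(S)$, lies in a hyperplane. By Theorem~\ref{theorem:regions}, the two open sides of that hyperplane are covered by finitely many $\gamma^*$-light members of $\trunc(x)$. Their closures cover $\R^d$, belong to $\half(x)$, and have interiors of mass at most $\gamma^*$.

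\subsection{Proof of Theorem~\ref{theorem:contamination}}

Assume \ref{c:beta}. Choose $\eta\in(0,\varepsilon)$ with $\eta>\beta(x;\mu)-D(x;\mu)$, and put $\nu=\eta\delta_x$. Every $y\ne x$ lies in a hemispace that misses $x$ and has $\mu$-mass at most $\beta(x;\mu)$. Hence
\[
D(y;\mu+\nu)\le\beta(x;\mu)<D(x;\mu)+\eta=D(x;\mu+\nu),
\]
which gives \ref{c:unique}. Statement \ref{c:unique} implies \ref{c:m}, because $m(\mu+\nu)$ is a median.

Finally, assume \ref{c:m}. Then $x$ is an exact covering median of $\mu+\nu$, and
\[
\beta(x;\mu)\le\beta(x;\mu+\nu)\le D(x;\mu+\nu)\le D(x;\mu)+\nu(\R^d).
\]
This gives \ref{c:beta}. The last assertion follows by letting $\varepsilon$ decrease to $0$.

\end{document}
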